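\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\noindent{\LARGE\bf The $\zeta$-function regularization procedure for arbitrary Hadamard states in globally hyperbolic spacetime\par}

\bigskip
\hfill{\sl Claude. Autonomous unpublished manuscript}

\medskip
\noindent{\bf Abstract:}
A spectral $\zeta$ function is associated with every Hadamard state of a scalar field on every globally hyperbolic spacetime, by taking complex powers of the cut-off Feynman propagator. The resulting field fluctuation and stress tensor are proved to be those of the point-splitting procedure, and the stress tensor is proved to be the metric derivative of a $\zeta$-regularized determinant. No Killing vector, compact Cauchy surface, asymptotic condition or Wick rotation is needed. The results also hold on any Riemannian manifold with a real symmetric Green function.

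\section{QFT in curved manifolds and the $\zeta$ function of a state.}

\noindent{\bf 1.1} {\em Preliminaries.}
Let $(M,g)$ be a smooth manifold of dimension $D\geq2$ with volume element $dv_g$. It is either a globally hyperbolic spacetime of signature $(-,+,\dots,+)$ or a Riemannian manifold, possibly noncompact and incomplete. We put $c_g=i$ in the first case and $c_g=1$ in the second. The field operator is
\begin{equation}
P=-\Delta+V,\qquad \Delta=\nabla^a\nabla_a,\qquad V=\xi R+m^2+V',
\end{equation}
with $\xi,m^2$ real constants and $V'$ a real smooth function. Its principal symbol is $p(x,\eta)=g^{ab}\eta_a\eta_b$. The {\em null bicharacteristics} are the integral curves in $\{p=0,\ \eta\neq0\}$ of the Hamiltonian field $X_p$. The words ``after'' and ``backward'' refer to the direction of $X_p$. The scalar product $\langle\,,\rangle$ of $L^2=L^2(M,dv_g)$ is linear in the first entry, and $\|\cdot\|_k$ is the norm of the Sobolev space $H^k$.

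We fix an operator $G:C_0^\infty(M)\to C^\infty(M)$ with a distributional kernel such that:

\smallskip
(G1) $PG=I$ and $G(x,y)=G(y,x)$;

(G2) $\Im\langle Gf,f\rangle\geq0$ for all $f\in C_0^\infty(M)$;

(G3) if $(\rho_1,\rho_2)\in\WF'(G)$, then $\rho_1=\rho_2$, or $\rho_1$ comes after $\rho_2$ on a null bicharacteristic.

\smallskip\noindent
We write $G_F:=G/c_g$.

Every Hadamard state $\omega$, whether or not it is pure, quasifree or stationary, gives an example through $G_F(x,y)=\omega(T\phi(x)\phi(y))$. The real part of $G$ is then the mean of the advanced and retarded Green functions, and its imaginary part is the symmetrized two-point function. So (G2) follows from the positivity of $\omega$, while (G3) is the Hadamard condition \cite{rad,sv}. In the Riemannian case any real symmetric Green function is an example, and (G3) follows from ellipticity.

By (G1) and (G3), $G$ differs from the Feynman parametrix of $P$ by a smooth kernel. Hence \cite[Theorem 6.5.3]{dh}
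\begin{equation}\label{map}
G:H^k_{\rm comp}(M)\to H^{k+1}_{\rm loc}(M)\quad\mbox{continuously, for all real }k .
\end{equation}

As usual, $\sigma(x,y)$ is half the signed squared geodesic distance and $a_j(x,y)$ are the Seeley--DeWitt coefficients of $P$, with $a_0(x,x)=1$. They are smooth and symmetric on convex neighborhoods \cite{msym,kam}. We write $[F](x):=F(x,x)$ and
\[
\cA(x,y):=\frac{a_{D/2}(x,y)}{(4\pi)^{D/2}}\quad(D\mbox{ even}),\qquad \cA:=0\quad(D\mbox{ odd}).
\]

\noindent{\bf 1.2} {\em Earlier results.}
The $\zeta$-function method \cite{dc,haw} defines $\det P$ by analytic continuation of $\sum_j\lambda_j^{-s}$. Local $\zeta$ functions for the stress tensor and the field fluctuation were introduced in \cite{m0,im}. Building on \cite{wald}, Moretti proved that they agree with point-splitting on compact Riemannian manifolds \cite{m1,m2}. This is theorem T4 of his review \cite{rev}, which also conjectures that the resulting point-splitting prescription works in Lorentzian and noncompact manifolds.

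The conjecture about the prescription was settled in \cite{m3}, but the $\zeta$ function itself remained Euclidean. The equivalence stated in \cite{m3} concerns thermal states on static spacetimes with compact Cauchy surfaces, and in \cite{hm} the Lorentzian use of the method is confined to static spacetimes. A canonical variant for static fields in flat domains is developed in \cite{fp}.

Lorentzian spectral $\zeta$ functions were later constructed by Dang and Wrochna \cite{dw1} on non-trapping asymptotically Minkowski spacetimes and on ultrastatic ones, where the wave operator is essentially self-adjoint. There are versions for asymptotically de Sitter spaces \cite{zei} and for scattering manifolds of any signature \cite{kya}. These works need control of the geometry at infinity, use the propagator selected by that geometry, and are concerned with the residues. A $\zeta$ function built from the parametrix alone exists on any spacetime \cite{dw2}, but it contains no information on the state.

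Here we construct a spectral $\zeta$ function for every $G$ as in {\bf 1.1} and compute its finite parts, which carry the dependence on the state. We follow \cite{dw1} in comparing a resolvent with a parametrix uniformly in the spectral parameter. The new ingredients are the choice of the operator and an estimate which needs no information at infinity.\\

\noindent{\bf 1.3} {\em The $\zeta$ function of a state.}
Take a real $\chi\in C_0^\infty(M)$ with $\chi=1$ on an open set $\Omega$. Any relatively compact open set can serve as $\Omega$. Define
\begin{equation}
K:=\chi G\chi:L^2\to L^2 .
\end{equation}
By (\ref{map}), $K$ is compact and its $n$-th singular value is $O(n^{-1/D})$. Denote its nonzero eigenvalues by $1/\lambda_j$, repeated according to algebraic multiplicity. The eigenfunctions solve $P\phi_j=\lambda_j\phi_j$ in $\Omega$. Thus $K$ acts as the inverse of $P$ with a boundary condition supplied by the state. (For Feynman propagators as inverses of boundary value problems see, e.g., \cite{bs}.)

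The basic observation is that (G2) makes $K$ {\em dissipative}, $\Im\langle Kf,f\rangle\geq0$, and this can replace self-adjointness. For $r\geq0$ it gives
\begin{equation}\label{res}
\|(1-irK)^{-1}\|\leq1,\qquad R(r):=K(1-irK)^{-1}=O\big((1+r)^{-1}\big).
\end{equation}
The bounded accretive operator $-iK$ has complex powers \cite[Section 3.1]{haase}, and we put $K^s:=i^s(-iK)^s$, where $i^s=e^{i\pi s/2}$. This is a holomorphic semigroup on $\Re s>0$, with $K^1=K$ and
\begin{equation}\label{bal}
K^s=i^{s-1}\frac{\sin\pi s}{\pi}\int_0^\infty r^{-s}R(r)\,dr\qquad(0<\Re s<1).
\end{equation}
Given a mass scale $\mu>0$, the local and the integrated $\zeta$ functions are
\begin{align}
\zeta(s,x,y)&:=c_g^{-1}\mu^{2s}K^s(x,y),\\
\zeta(s)&:=\mu^{2s}\Tr K^s=\sum_j(\lambda_j/\mu^2)^{-s}\qquad(\Re s>D+1).
\end{align}
Here $\arg\lambda_j\in[-\pi,0]$. The last equality follows from (\ref{bal}) and Lidskii's theorem \cite{simon}, applied to $K^nR(r)$ with $n>D$. The kernel $\zeta(s,x,y)$ is symmetric, and $K^{s+1}=KK^s$ gives, on $\Omega\times\Omega$,
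\begin{equation}\label{rec}
\zeta(1,x,y)=\mu^2G_F(x,y),\qquad P_x\zeta(s+1,x,y)=P_y\zeta(s+1,x,y)=\mu^2\zeta(s,x,y).
\end{equation}
If $M$ is compact and Riemannian, $P>0$ and $\chi\equiv1$, these are the $\zeta$ functions of \cite{rev}.

\section{The local $\zeta$-function technique for general states.}

\noindent{\bf 2.1} {\em Field fluctuation and stress tensor.}
For a $C^2$ kernel $F$, with primes denoting derivatives in $y$, the polarized classical stress tensor is
\begin{align}
\cT_{ab}[F]:={}&\tfrac12[\nabla_a\nabla'_bF+\nabla_b\nabla'_aF]-\tfrac12g_{ab}\big([\nabla^c\nabla'_cF]+V[F]\big)\nonumber\\
&+\xi\,(R_{ab}+g_{ab}\Delta-\nabla_a\nabla_b)[F].
\end{align}
We keep the definitions of \cite{m0,im,rev}, written in terms of kernels:
\begin{align}
\Phi(s,x)&:=\frac{s}{\mu^2}\,\zeta(s+1,x,x),\\
Z_{ab}(s,x)&:=s\Big\{\frac{2}{\mu^2}\,\cT_{ab}[\zeta(s+1,\cdot,\cdot)](x)+g_{ab}(x)\,\zeta(s,x,x)\Big\},\\
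\langle\phi^2(x)\rangle_{\mu^2}&:=\frac{d}{ds}\Big|_{s=0}\Phi(s,x),\qquad
\langle T_{ab}(x)\rangle_{\mu^2}:=\frac12\frac{d}{ds}\Big|_{s=0}Z_{ab}(s,x).
\end{align}
The first result shows that they make sense.\\

\noindent{\bf T1.} {\em Assume {\em(G1)--(G3)}. Let $L$ be a differential operator in $(x,y)$ of order at most $k$. Then}

(a) {\em for $\Re s>D/2+k$, $\zeta(s,x,y)$ is $C^k$ near the diagonal of $\Omega\times\Omega$;}

(b) {\em $[L\zeta(s,\cdot,\cdot)]$ continues to a meromorphic function on $\mathbb C$ with values in $C^\infty(\Omega)$. Its poles are simple and lie among the points $D/2+\lfloor k/2\rfloor-n$, $n=0,1,\dots$, and it is regular at $s=0,-1,-2,\dots$ In particular $\Phi$ and $Z_{ab}$ are analytic at $s=0$;}

(c) {\em $\zeta(0,x,x)=\cA(x,x)$ and, for $j=0,1,\dots$,}
\[
\operatorname*{Res}_{s=D/2-j}\zeta(s,x,x)=\frac{\mu^{D-2j}a_j(x,x)}{(4\pi)^{D/2}\Gamma(D/2-j)} .
\]

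\noindent{\bf 2.2} {\em Physical properties.}
The Euclidean identities of \cite{rev} persist.\\

\noindent{\bf T2.} {\em Assume {\em(G1)--(G3)} and put $\xi_D=(D-2)/[4(D-1)]$. In $\Omega$,}

(a) $\nabla^a\langle T_{ab}\rangle_{\mu^2}=-\frac12\langle\phi^2\rangle_{\mu^2}\nabla_bV'$;

(b) $g^{ab}\langle T_{ab}\rangle_{\mu^2}=\big((D-1)(\xi-\xi_D)\Delta-m^2-V'\big)\langle\phi^2\rangle_{\mu^2}+[\cA]$;

(c) {\em $\langle T_{ab}\rangle_{\alpha\mu^2}=\langle T_{ab}\rangle_{\mu^2}+t_{ab}\ln\alpha$ for $\alpha>0$, where $t_{ab}$ depends only on $P$ and the local geometry.}\\

\noindent{\bf 2.3} {\em Equivalence with the point-splitting technique.}
Let $\gamma$ be Euler's constant, $h_0=0$ and $h_n=1+\dots+1/n$. For $z>0$ put
\[
e_n(z):=\begin{cases}-\dfrac{(-z)^n}{n!}\big(\ln(\mu^2z)+2\gamma-h_n\big)&\mbox{if }n=0,1,2,\dots,\\[2mm]
\Gamma(-n)\,z^n&\mbox{otherwise.}\end{cases}
\]
For $\sigma>0$ and an integer $J$, define the truncated Hadamard parametrices
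\begin{equation}\label{had}
H_\mu:=\frac1{(4\pi)^{D/2}}\sum_{j=0}^Ja_j\,e_{j+1-D/2}(\sigma/2),\qquad H:=H_\mu-\frac{\sigma\cA}{D}.
\end{equation}
For even $D$, the smooth part of $H$ begins with $w_0=-a_{D/2-1}(2\gamma+\ln\mu^2)/(4\pi)^{D/2}$, which is the choice made in \cite{rev}. The symbol $\FP$ denotes the constant term of a Laurent expansion. Coincidence limits are taken through $\sigma>0$, which in a spacetime means through spacelike separations. The main result is the following.\\

\noindent{\bf T3.} {\em Assume {\em(G1)--(G3)} and let $y\in\Omega$.}

(a) {\em For every differential operator $L$ of order at most $k$ and every $J\geq D/2+k$,}
\begin{equation}\label{main}
\mu^{-2}\FP_{s=1}[L\zeta(s,\cdot,\cdot)](y)=\lim_{x\to y}L\,(G_F-H_\mu)(x,y).
\end{equation}

(b) {\em For $J\geq D/2+2$ one has $\lim_{x\to y}P_xH=0$ and}
\begin{align}
\langle\phi^2(y)\rangle_{\mu^2}&=\lim_{x\to y}\{G_F(x,y)-H(x,y)\},\\
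\langle T_{ab}(y)\rangle_{\mu^2}&=\cT_{ab}[G_F-H](y)+g_{ab}(y)Q(y),\qquad D\,Q(y)=\cA(y,y).\label{ps}
\end{align}

\noindent So T4 of \cite{rev} holds, with the same $w_0$ and $Q$, for every Hadamard state on every globally hyperbolic spacetime. The right-hand sides do not contain $\chi$. The renormalized quantities are therefore independent of the cut-off and are defined on all of $M$. Part (a) also covers all quadratic Wick monomials with derivatives.

Let $H_{\min}$ be $H_\mu$ with the numbers $h_n$ deleted. We shall see that (\ref{ps}) is equivalent to
\begin{equation}\label{minimal}
\langle T_{ab}\rangle_{\mu^2}=\cT_{ab}[G_F-H_{\min}]+\tfrac D4\,g_{ab}[\cA],
\end{equation}
which is the prescription of \cite{m3}.\\

\noindent{\bf 2.4} {\em The effective action.}
In \cite{m0}, $Z_{ab}$ arises by varying the eigenvalues with respect to the metric. This interpretation also survives.

Let $g_\epsilon$ be a smooth family of metrics with $g_0=g$, all equal to $g$ outside a compact set $M_0\subset\Omega$. Put $j_\epsilon:=(dv_{g_\epsilon}/dv_g)^{1/2}$, and transport the field operator of $g_\epsilon$ to the fixed space $L^2$:
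\[
P_\epsilon:=j_\epsilon\,(-\Delta_{g_\epsilon}+\xi R_{g_\epsilon}+m^2+V')\,j_\epsilon^{-1},\qquad Y_\epsilon:=P_\epsilon-P .
\]
The operator $Y_\epsilon$ is real, symmetric and of second order. Its coefficients are $O(\epsilon)$ and are supported in $M_0$. Varying the metric while keeping the boundary condition fixed means solving the Dyson equation
\begin{equation}\label{dyson}
K_\epsilon=K-KY_\epsilon K_\epsilon .
\end{equation}

\noindent{\bf T4.} {\em Assume {\em(G1)--(G3)}. There is $\epsilon_0>0$ such that the following holds for $|\epsilon|\leq\epsilon_0$.}

(a) {\em Equation {\em(\ref{dyson})} has exactly one solution which is bounded from $L^2$ to $H^1$. It is compact and dissipative. Near $M_0$, {\em T1--T3} hold for the metric $g_\epsilon$, with $j_\epsilon^{-1}K_\epsilon j_\epsilon$ in place of $K$ and of $G$.}

(b) {\em For large $\Re s$, the function $\zeta_\epsilon(s):=\mu^{2s}\Tr K_\epsilon^s$ satisfies}
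\begin{equation}\label{var}
\partial_\epsilon\zeta_\epsilon(s)=-\frac{c_g}2\int_M Z_{ab}(s,x)_\epsilon\;\partial_\epsilon g_\epsilon^{ab}\;dv_{g_\epsilon}.
\end{equation}

(c) {\em $\zeta_\epsilon-\zeta_0$ continues to a meromorphic function on $\mathbb C$ which is regular at $s=0$. The quantity $\ln(Z_\epsilon/Z_0):=\frac12\frac{d}{ds}\big|_{s=0}(\zeta_\epsilon-\zeta_0)$ is $C^1$ in $\epsilon$, and}
\begin{equation}\label{varZ}
\partial_\epsilon\ln\frac{Z_\epsilon}{Z_0}=-\frac{c_g}2\int_M\langle T_{ab}\rangle_{\mu^2,\epsilon}\;\partial_\epsilon g_\epsilon^{ab}\;dv_{g_\epsilon}.
\end{equation}
{\em Any two cut-offs equal to $1$ near $M_0$ give the same $\ln(Z_\epsilon/Z_0)$ for small $\epsilon$.}\\

\noindent At $\epsilon=0$ the integrand of (\ref{varZ}) contains the expectation value in the given state. For $\epsilon\neq0$, $K_\epsilon$ need not come from a state, and $\langle T_{ab}\rangle_{\mu^2,\epsilon}$ may be complex.

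Three limits of these results should be noted. Since $G$ is a true inverse, the zero modes allowed in \cite{rev} are not treated. The eigenvalues $\lambda_j$, and $\zeta(s,x,x)$ at generic $s$, do depend on $\chi$. Finally, among integrated $\zeta$ functions we continue only the difference $\zeta_\epsilon-\zeta_0$.

\section{Proofs.}

The main step is to show that, near the diagonal, $R(r)$ differs from an explicit parametrix by a smooth kernel which decays rapidly in $r$. We first prove that each derivative of this difference costs at most a factor $r^{1/3}$. The field equation then gains a factor $r^{-1}$ for every two derivatives, and rapid decay follows.\\

\noindent{\bf 3.1} {\em A parametrix for the resolvent.}
Choose $r_0>0$ with $r_0\|K\|\leq1/2$ and put $\cR:=[0,\infty)\cup\{r\in\mathbb C:|r|\leq r_0\}$. Then $\|(1-irK)^{-1}\|\leq2$ on $\cR$.

Fix $x_0\in\Omega$, a convex normal neighborhood $N\subset\Omega$ of $x_0$, and open sets $x_0\in N_0\Subset N_1\Subset N$. In the Lorentzian case we take $N_1$ causally convex, which is possible by strong causality.

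By Borel's lemma there is a smooth function $a(\tau,x,y)$ on $[0,\infty)\times N\times N$ which is symmetric in $x,y$, vanishes for $\tau\geq1$, and has Taylor series $\sum_ja_j(i\tau)^j$ at $\tau=0$. Put
\[
U(\tau,x,y):=c_g\,(4\pi i\tau)^{-D/2}e^{i\sigma(x,y)/2\tau}a(\tau,x,y).
\]
The transport equations for the $a_j$ say that $(\partial_\tau+iP_x)U=O(\tau^\infty)$ in $C^\infty(N\times N)$. We use three standard properties of $U(\tau)$ acting on $f\in C_0^\infty(N_0)$.

\smallskip
(U1) $U(\tau)f\to f$ in $C^\infty(N)$ as $\tau\to0$. This is stationary phase \cite[Section 7.7]{hor}. The only critical point is $y=x$, and $c_g$ compensates for the signature of the Hessian.

(U2) $\|\psi U(\tau)f\|\leq C_\psi\|f\|$ for $\psi\in C_0^\infty(N)$, uniformly in $\tau$. This is the $L^2$ bound for oscillatory integral operators \cite{hor73}, which applies because $\det\partial_x\partial_y\sigma\neq0$.

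(U3) Let $A$ be a pseudodifferential operator compactly supported in $N\setminus\overline{N_0}$, whose microsupport contains no positive multiple of a covector $d_x\sigma(x,y)$ with $y\in\overline{N_0}$. Then the kernel of $AU(\tau)$ is $O(\tau^\infty)$ in $C^\infty(N\times N_0)$, by non-stationary phase.

\smallskip
For $r\in\cR$ define
\[
R_0(r):=i\int_0^\infty e^{-r\tau}U(\tau)\,d\tau,\qquad E(r):=\int_0^\infty e^{-r\tau}(\partial_\tau+iP_x)U(\tau)\,d\tau .
\]
Integration by parts and (U1) give
\begin{equation}\label{par}
(P-ir)R_0(r)f=f+E(r)f,\qquad E(r)=O\big((1+|r|)^{-\infty}\big)\mbox{ in }C^\infty(N\times N).
\end{equation}

\noindent{\bf 3.2} {\em Propagation estimates uniform in $r$.}
Consider a family of smooth functions $u$ on an open set $O\subset M$, bounded in $L^2_{\rm loc}(O)$, each attached to a value $r\in\cR$. Put $\kappa:=(1+|r|)^{1/3}$.

For $k\geq-3/2$, we call the family {\em $k$-tame} at a covector $\rho\neq0$ if
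\[
\|Au\|_k\leq C\kappa^{k+3/2}
\]
for some compactly supported operator $A$ of order $0$ which is elliptic at $\rho$. We call it {\em tame} at $\rho$ if this holds for all $k\in\frac12\mathbb Z$, $k\geq-3/2$.

The $k$-tame covectors form an open conic set, and for $k\leq0$ every covector is $k$-tame. A microlocal partition of unity gives
\begin{equation}\label{form}
|\langle Bu,u\rangle|\leq C\kappa^{2k+3}
\end{equation}
whenever $B$ is compactly supported, has order $2k$, and has its microsupport in the $k$-tame set.\\

\noindent{\bf Lemma 1.} {\em Suppose that the family $f':=(P-ir\chi^2)u$ is bounded in $C^\infty(O)$. Then}

(a) {\em the family $u$ is tame at every non-null covector over $O\cap\Omega$;}

(b) {\em if it is tame at the initial point of a compact null bicharacteristic segment over $O$, it is tame on the whole segment.}\\

\noindent{\em Proof.} We use the positive commutator method with an absorbing term (cf.\ \cite[Section 2]{vasy}), keeping track of $r$. We argue by induction on $k\geq1/2$ in steps of $1/2$. All operators below are compactly supported, with microsupport in the open set where the lower orders are already known to be tame.

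(a) Take $A=A^*$ of order $k-1$, supported in $\Omega$ and elliptic at $\rho$, with $p\neq0$ on its microsupport. Then
\[
\tfrac12(A^2P+PA^2)=\pm B^*B+B'',
\]
where $B$ has order $k$ and is elliptic at $\rho$, and $B''$ has order $2k-1$. Moreover
\[
\Re\langle f',A^2u\rangle=\Re\langle Pu,A^2u\rangle+(\Im r)\|Au\|^2 .
\]
The left-hand side is bounded, and so is $\Im r$ on $\cR$. Hence (\ref{form}) gives $\|Bu\|^2\leq C\kappa^{2k+3}$.

(b) It suffices to treat the final point, because the argument applies to every initial subsegment. Near the segment choose a positive function $\nu$, homogeneous of degree one, with $X_p\nu=0$. Choose also coordinates $(t,z)$ of degree zero in which $X_p=\nu\partial_t$ and the segment is $\{z=0,\ 0\leq t\leq T\}$.

Let $\delta>0$ be small. Let $\varphi(z)$ be a real cut-off with small support and $\varphi(0)=1$, and let $\theta(t)$ be real and smooth, with $\theta=0$ for $t\leq-\delta$ and $\theta=1$ for $t\geq\delta$. Put
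\[
q:=\nu^{k-1/2}\varphi(z)\theta(t)\,e^{-1/(T+\delta-t)}\quad(t<T+\delta),\qquad q:=0\quad(t\geq T+\delta).
\]
Then $-X_p(q^2)=b^2-b'$. Here $b=\sqrt{2\nu}\,q/(T+\delta-t)$ is smooth, of degree $k$, and nonzero at the final point. The term $b'$ has degree $2k$ and is supported near the initial point, in the $k$-tame set.

Let $A=A^*$, $B$, $B'$ have principal symbols $q$, $b$, $b'$. Then
\begin{equation}\label{comm}
-i[P,A^2]=B^*B-B'+B'',\qquad B''\mbox{ of order }2k-1 .
\end{equation}
For $r\geq0$ we take the imaginary part of $\langle f',A^2u\rangle$ and use the identity $\chi^2A^2+A^2\chi^2=2\chi A^2\chi+[\chi,[\chi,A^2]]$. The result is
\begin{equation}\label{key}
\langle-i[P,A^2]u,u\rangle=-2\Im\langle f',A^2u\rangle-2r\|A\chi u\|^2-r\langle[\chi,[\chi,A^2]]u,u\rangle .
\end{equation}
On the right, the first term is bounded and the second is nonpositive. The double commutator has order $2k-3$. By (\ref{form}) at the level $k-3/2$, the third term is therefore at most $Cr\kappa^{2k}\leq C\kappa^{2k+3}$.

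For complex $|r|\leq r_0$, the last two terms of (\ref{key}) are replaced by $O(|\langle A^2\chi^2u,u\rangle|)$. Since $A^2\chi^2$ has order $2k-1$, this obeys the same bound.

In both cases (\ref{comm}) and (\ref{form}) give $\|Bu\|^2\leq C\kappa^{2k+3}$. $\Box$\\

\noindent{\bf 3.3} {\em Comparison of the resolvent with the parametrix.}
Let $S(r)$ be the kernel of $R(r)-R_0(r)$ on $N_0\times N_0$. It is symmetric.\\

\noindent{\bf Lemma 2.} {\em $S(r)$ is smooth. As a function with values in $C^\infty(N_0\times N_0)$, it is holomorphic for $|r|<r_0$, continuous for $r\geq0$, and $O(r^{-\infty})$ as $r\to+\infty$.}\\

\noindent{\em Proof. Step 1: geometry.} Fix a compact neighborhood $M_1$ of $\supp\chi$. Let $\Lambda$ be the set of $\rho_1$ such that $(\rho_1,\rho_2)\in\WF'(G)$ for some $\rho_2$ over $M_1$. It is closed in $T^*M\setminus0$, because $M_1$ is compact and, by (G3), no element of $\WF'(G)$ has a zero component.

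If the microsupport of $A$ misses $\Lambda$, then $AG$ is smoothing on distributions supported in $\supp\chi$. By global hyperbolicity, every null bicharacteristic followed backward eventually stays outside $M_1$. From then on it lies outside $\Lambda$, by (G3).

Let $\rho$ be a null covector over $\overline{N_0}$. We claim that its backward bicharacteristic contains points $\rho'$ and then $\rho''$ such that:

\smallskip
(i) the segment from $\rho'$ to $\rho$ lies over $N$;

(ii) the segment from $\rho''$ to $\rho'$ lies over $M\setminus\overline{N_0}$;

(iii) $\rho''\notin\Lambda$;

(iv) $\rho'$, with base point $x'$, is not a positive multiple of $d_x\sigma(x',y)$ for any $y\in\overline{N_0}$.

\smallskip\noindent
Take for $\rho'$ the first point over $\partial N_1$. Then (i) holds. By causal convexity the curve never returns to $N_1$, so (ii) and (iii) hold for $\rho''$ far enough back. The covector $d_x\sigma(x',y)$ is the final velocity, with its index lowered, of the geodesic in $N$ from $y$ to $x'$. If (iv) failed, the backward bicharacteristic from $\rho'$ would pass over $y\in N_1$, which is impossible.

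\smallskip
{\em Step 2: an operator bound.} Let $r$ range over $\cR$, and let $f$ range over $C_0^\infty(N_0)$ with $\|f\|\leq1$. Put
\[
f_r:=(1-irK)^{-1}f,\qquad v:=\chi f_r,\qquad u:=Gv,\qquad \tilde u:=u-R_0(r)f\ \mbox{ on }N .
\]
Iterating $f_r=f+irKf_r$ and using (\ref{map}) shows that $f_r$, and hence $u$, is smooth. The family $v$ is bounded in $L^2$. So $u$ is bounded in $L^2_{\rm loc}(M)$ and, by (U2), $\tilde u$ is bounded in $L^2_{\rm loc}(N)$. Since $\chi u=R(r)f$, we have $\tilde u=S(r)f$ on $N_0$, and
\[
(P-ir\chi^2)u=f\ \mbox{ on }M,\qquad (P-ir)\tilde u=-E(r)f\ \mbox{ on }N .
\]

By Lemma 1(a), $\tilde u$ is tame at the non-null covectors over $N_0$. For a null covector $\rho$ over $N_0$ we argue as follows.
\begin{itemize}
\item By (iii), $u$ is tame at $\rho''$.
\item By (ii) and Lemma 1(b) with $O=M\setminus\overline{N_0}$, $u$ is tame at $\rho'$.
\item By (iv) and (U3), $R_0(r)f$ is tame at $\rho'$. Hence so is $\tilde u$.
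\item By (i) and Lemma 1(b) with $O=N$, $\tilde u$ is tame at $\rho$.
\end{itemize}
Thus $\tilde u$ is tame at every covector over $N_0$. For $\psi\in C_0^\infty(N_0)$ it follows that
\[
\|\psi S(r)\psi\|_{L^2\to H^k}\leq C_k\,\kappa^{k+3/2}.
\]

{\em Step 3: kernel bounds.} On a compact set the inclusion $H^{k+D}\subset H^k$ is Hilbert--Schmidt. So the $x$-derivatives of order at most $k$ of the kernel of $\psi S(r)\psi$ are $O(\kappa^{k+D+3/2})$ in $L^2(N_0\times N_0)$. By symmetry the same holds for the $y$-derivatives, and hence for the $H^k$ norm of the kernel. Sobolev embedding in dimension $2D$, with $k=l+D+1$, gives on compact subsets
\begin{equation}\label{third}
\|S(r)\|_{C^l}\leq C_l\,(1+|r|)^{l/3+D+1}\qquad(r\in\cR).
\end{equation}
As a distribution, $S(r)$ is continuous for $r\geq0$ and holomorphic for $|r|<r_0$. By (\ref{third}) and the Arzel\`a--Ascoli theorem, it has the same properties in $C^\infty$.

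Finally, $(P_x-ir)S=-E$ gives, for every $n$,
\[
S=(ir)^{-n}P_x^nS+\sum_{j<n}(ir)^{-j-1}P_x^jE .
\]
By (\ref{third}) and (\ref{par}), $\|S(r)\|_{C^l}=O(r^{(l-n)/3+D+1})$ as $r\to+\infty$. Since $n$ is arbitrary, the lemma follows. $\Box$\\

\noindent{\bf 3.4} {\em Proof of {\em T1}, {\em T3} and {\em T2}.}
Put
\[
S_s:=i^{s-1}\frac{\sin\pi s}{\pi}\int_0^\infty r^{-s}S(r)\,dr .
\]
By Lemma 2, the integral is holomorphic for $\Re s<1$ and continues meromorphically with at most simple poles at $s=1,2,\dots$ The sine cancels these poles. So $S_s$ is entire with values in $C^\infty(N_0\times N_0)$, and $S_0=0$.

Insert $R=R_0+S$ in (\ref{bal}). By (U2) we may exchange the integrals over $r$ and $\tau$, and $\int_0^\infty r^{-s}e^{-r\tau}dr=\Gamma(1-s)\tau^{s-1}$. We obtain
\begin{equation}\label{rep}
\zeta(s,x,y)=\frac{\mu^{2s}}{(4\pi)^{D/2}\Gamma(s)}\int_0^1(i\tau)^{s-D/2}e^{i\sigma/2\tau}a\,\frac{d\tau}\tau+\frac{\mu^{2s}}{c_g}S_s
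\end{equation}
as distributions on $N_0\times N_0$. This holds first for $0<\Re s<1$, and then for $\Re s>0$ by analyticity. Each derivative in $(x,y)$ costs at most a factor $\tau^{-1}$ under the integral, which proves T1(a).

For $\Re\alpha>0$, $\alpha\notin\mathbb Z$ and real $z$,
\begin{equation}\label{inc}
\int_0^1(i\tau)^\alpha e^{iz/\tau}\frac{d\tau}\tau=\Gamma(-\alpha)(z+i0)^\alpha+\sum_{n\geq0}\frac{(-z)^n\,i^{\alpha-n}}{n!\,(\alpha-n)} .
\end{equation}
Indeed, for $\Im z>0$ and $\Re\alpha<0$ the integral over $(0,\infty)$ equals $\Gamma(-\alpha)z^\alpha$, and the integral over $(1,\infty)$ can be computed term by term. One then continues in $\alpha$ and lets $\Im z\to0$.

Write $a=\sum_{j\leq J}a_j(i\tau)^j+\tilde a_J$, where $\tilde a_J=O(\tau^{J+1})$, and put $\alpha_j:=s+j-D/2$. By (\ref{rep}) and (\ref{inc}), for $\Re s>D/2$ with $2s\notin\mathbb Z$ we have $\zeta=\zeta^{\rm sing}+\zeta^{\rm reg}$, where
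\begin{align}
\zeta^{\rm sing}&:=\frac{\mu^{2s}}{(4\pi)^{D/2}\Gamma(s)}\sum_{j\leq J}\Gamma(-\alpha_j)\,a_j\,(\sigma/2+i0)^{\alpha_j},\label{sing}\\
\zeta^{\rm reg}&:=\frac{\mu^{2s}}{(4\pi)^{D/2}\Gamma(s)}\Big\{\sum_{j\leq J}\sum_{n\geq0}\frac{a_j(-\sigma/2)^n\,i^{\alpha_j-n}}{n!\,(\alpha_j-n)}\nonumber\\
&\qquad\qquad+\int_0^1(i\tau)^{s-D/2}e^{i\sigma/2\tau}\tilde a_J\frac{d\tau}\tau\Big\}+\frac{\mu^{2s}}{c_g}S_s .\label{reg}
\end{align}
The function $\zeta^{\rm reg}$ is meromorphic for $\Re s>D/2+k-J-1$, with values in $C^k(N_0\times N_0)$.

For $\Re s>D/2+k$, the derivatives of $\zeta^{\rm sing}$ up to order $k$ vanish on the diagonal, so
\begin{equation}\label{jets}
[L\zeta]=[L\zeta^{\rm reg}].
\end{equation}
Since $J$ is arbitrary, this gives the meromorphic continuation, smooth in $x$. The function $\sigma$ vanishes to second order on the diagonal, so only the terms with $n\leq k/2$ contribute to (\ref{jets}). The poles, their cancellation by $1/\Gamma(s)$ at $s=0,-1,\dots$, and the values in T1(c) can now be read from (\ref{reg}). This proves T1.

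\smallskip
Let $J\geq D/2+k$. On the open set $\{\sigma>0\}$, the identity $\zeta=\zeta^{\rm sing}+\zeta^{\rm reg}$ continues to $\Re s>0$ in the sense of distributions. Its left-hand side is holomorphic at $s=1$, with value $\mu^2G_F$.

To compute the finite part of $\zeta^{\rm sing}$ put $s=1+\delta$. For $n=0,1,\dots$,
\[
\Gamma(-n-\delta)=\frac{(-1)^n}{n!}\Big(-\frac1\delta+h_n-\gamma+O(\delta)\Big),\qquad\frac1{\Gamma(1+\delta)}=1+\gamma\delta+O(\delta^2).
\]
These expansions give $\FP_{s=1}\zeta^{\rm sing}=\mu^2H_\mu$. Therefore
\[
G_F-H_\mu=\mu^{-2}\FP_{s=1}\zeta^{\rm reg}\qquad\mbox{on }\{\sigma>0\}.
\]
The right-hand side is $C^k$ on $N_0\times N_0$. Together with (\ref{jets}), this proves T3(a).

The choice $L=1$ gives the formula for $\langle\phi^2\rangle_{\mu^2}$. The choice $L=P_x$, with (\ref{rec}) and T1(c), gives $\lim P_xH_\mu=-[\cA]$. Since $[P_x(\sigma\cA)]=-D[\cA]$, we get $\lim P_xH=0$. Next, the definition of $Z_{ab}$, T3(a) and T1(c) give
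\[
\langle T_{ab}\rangle_{\mu^2}=\cT_{ab}[G_F-H_\mu]+\tfrac12g_{ab}[\cA].
\]
From $[\nabla_a\nabla'_b\sigma]=-g_{ab}$ we find $\cT_{ab}[\sigma\cA]=(D/2-1)g_{ab}[\cA]$. Substituting $H_\mu=H+\sigma\cA/D$ yields (\ref{ps}). Substituting $H_\mu=H_{\min}-\sigma\cA/2+O(\sigma^2)$ yields (\ref{minimal}). This proves T3.

\smallskip
For a symmetric $C^3$ kernel $F$, the polarized forms of the classical off-shell identities are
\begin{align*}
\nabla^a\cT_{ab}[F]&=-\tfrac12[\nabla'_bP_xF+\nabla_bP_yF]-\tfrac12[F]\nabla_bV',\\
g^{ab}\cT_{ab}[F]&=\big((D-1)(\xi-\xi_D)\Delta-m^2-V'\big)[F]+(1-D/2)[P_xF].
\end{align*}
Take $F=\zeta(s+1,\cdot,\cdot)$ with $\Re s$ large and use (\ref{rec}). Then
\begin{align*}
\nabla^aZ_{ab}&=-\Phi\,\nabla_bV',\\
g^{ab}Z_{ab}&=2\big((D-1)(\xi-\xi_D)\Delta-m^2-V'\big)\Phi+2s\,\zeta(s,x,x).
\end{align*}
Continuing to $s=0$ and differentiating proves T2(a) and T2(b).

The function $Z_{ab}$ depends on $\mu$ only through the factor $\mu^{2s}$. So T2(c) holds with $t_{ab}=\frac12Z_{ab}(0,\cdot)$. This is a residue of (\ref{reg}), and it involves only $\sigma$ and the $a_j$. $\Box$\\

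\noindent{\bf 3.5} {\em Proof of {\em T4}.}

{\em Step 1: construction of $K_\epsilon$.} By compactness, for small $\epsilon$ every null bicharacteristic of $P_\epsilon$ through a point over $M_1$ reaches the complement of $\Lambda$ when followed backward.

Let $v$ be a distribution supported in $\supp\chi$, and put
\[
u=Gv,\qquad f=P_\epsilon u=v+Y_\epsilon u .
\]
Then $u$ is microlocally smooth outside $\Lambda$. By elliptic regularity and propagation of singularities \cite[Section 26.1]{hor}, $f\in H^k$ implies $u\in H^{k+1}$ near $M_1$. For $f\in L^2$ the corresponding estimate reads
\[
\|u\|_{H^1(M_1)}\leq C\big(\|f\|+\|v\|_{-1}\big).
\]
Here the last term controls $u$ microlocally outside $\Lambda$ and, by (\ref{map}), the lower order remainders. The constant is uniform for small $\epsilon$, because these estimates are stable under perturbation of the coefficients \cite[Section 2]{vasy}. Since $\|v\|_{-1}\leq\|f\|+C|\epsilon|\,\|u\|_{H^1(M_1)}$, for small $\epsilon$ we get
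\begin{equation}\label{apr}
\|u\|_{H^1(M_1)}+\|v\|_{-1}\leq C\|f\| .
\end{equation}
In particular, $f$ determines $v$.

Conversely, every $f\in L^2$ supported in $\supp\chi$ arises in this way. For $\varphi\in C^\infty(M)$ put $\psi=\varphi+GY_\epsilon\varphi$. Apply (\ref{apr}) to $v=-Y_\epsilon\varphi$, for which $u=\varphi-\psi$ and $P_\epsilon u=-Y_\epsilon\psi$. This gives
\[
\|\varphi\|_{L^2(M_1)}\leq C\|\psi\|_{H^2(M_1)}.
\]
By the Hahn--Banach theorem, the functional $\psi\mapsto\int f\varphi\,dv_g$ extends to a compactly supported distribution $v$. By the symmetry of $G$ and $Y_\epsilon$ it satisfies $v+Y_\epsilon Gv=f$, and this equation forces $\supp v\subset\supp\chi$.

Define $G_\epsilon f:=Gv$ and $K_\epsilon:=\chi G_\epsilon\chi$. Since $Y_\epsilon=\chi Y_\epsilon\chi$, the operator $K_\epsilon$ solves (\ref{dyson}). Uniqueness follows from (\ref{apr}): if $w=-KY_\epsilon w$, then $u=-GY_\epsilon w$ satisfies $\chi u=w$ and $P_\epsilon u=0$, so $w=0$.

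For smooth sources $f_1,f_2$ the corresponding $v_i$ and $u_i$ are smooth, and
\[
\langle G_\epsilon f_1,f_2\rangle=\langle Gv_1,v_2\rangle+\langle u_1,Y_\epsilon u_2\rangle .
\]
So $K_\epsilon$ is dissipative and has a symmetric kernel. It gains one derivative. Uniformly in $\epsilon$, it is bounded from $L^2$ to $H^1$ and, by transposition, from $H^{-1}$ to $L^2$. Uniqueness also gives
\begin{equation}\label{diff}
K_{\epsilon'}-K_\epsilon=-K_\epsilon(Y_{\epsilon'}-Y_\epsilon)K_{\epsilon'} .
\end{equation}
Hence $K_\epsilon$ is Lipschitz in the operator norm, with weak derivative $\dot K_\epsilon=-K_\epsilon\dot Y_\epsilon K_\epsilon$. Its singular values are uniformly $O(n^{-1/D})$, so it is continuous in $\epsilon$ in the Schatten class of any exponent larger than $D$.

\smallskip
{\em Step 2: {\em T1--T3}, uniformly in $\epsilon$.} Cover $M_0$ by finitely many sets $N_0$. For $N$ take small coordinate balls, which are convex for all $g_\epsilon$ with small $\epsilon$. We check that {\bf 3.1}--{\bf 3.4} apply to $P_\epsilon$, with bounds uniform in $\epsilon$.
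\begin{itemize}
\item The kernel $U$ is that of $g_\epsilon$, multiplied by $j_\epsilon(x)j_\epsilon(y)$. Its phase and amplitude are smooth in $\epsilon$, so (U1)--(U3) and (\ref{par}) are uniform.
\item Conditions (i)--(iv) are open and involve only compact segments, and the normalized null covectors over $\overline{N_0}$ form a compact set. So they persist for $|\epsilon|\leq\epsilon_0$, with the same $\Lambda$.
\item In Step 2 of Lemma 2 we now take $u=G_\epsilon\chi f_r$. By (\ref{apr}), $u=Gv$ with $v$ bounded in $H^{-1}$ and supported in $\supp\chi$. So $u$ is again bounded in $L^2_{\rm loc}$ and tame outside $\Lambda$.
\item In Lemma 1 the coordinates $(t,z,\nu)$, and with them $q$, $b$ and $b'$, can be chosen smooth in $\epsilon$. Each of the finitely many estimates needed for a given $k$ is thus locally uniform in $\epsilon$, hence uniform on $[-\epsilon_0,\epsilon_0]$.
\end{itemize}
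This proves T4(a). It also shows that $Z_{ab}(s,x)_\epsilon$ is bounded, uniformly in $\epsilon$ and $x\in M_0$, on compact sets of $s$ which avoid a fixed discrete set of poles.

For large $\Re s$ the kernel of $K_\epsilon^s$ is continuous in $\epsilon$ as a distribution and bounded in $C^3$ near the diagonal, so it is continuous in $C^2$ there. By Vitali's theorem, $Z_{ab}(s,x)_\epsilon$ is then continuous in $\epsilon$ for every $s$ away from the poles, and so is its $s$-derivative at $0$.

\smallskip
{\em Step 3: the variation.} Let $s=n+s'$, with $n$ a large integer and $0<\Re s'<1$. By (\ref{bal}),
\[
\Tr K_\epsilon^s=i^{s'-1}\frac{\sin\pi s'}\pi\int_0^\infty r^{-s'}\Tr\big(K_\epsilon^nR_\epsilon(r)\big)\,dr .
\]
Write $K,R$ for the operators at $\epsilon$, and $\tilde K,\tilde R$ for those at $\epsilon'$. From $\tilde R-R=(1-ir\tilde K)^{-1}(\tilde K-K)(1-irK)^{-1}$ and cyclicity of the trace,
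\[
\Tr(\tilde K^n\tilde R-K^nR)=\Tr\Big((\tilde K-K)\Big\{\sum_{j<n}K^{n-1-j}R\tilde K^j+(1-irK)^{-1}\tilde K^{n-1}\tilde R\Big\}\Big).
\]
The expression in braces is $O((1+r)^{-1})$ in trace norm. As $\epsilon'\to\epsilon$ it converges in trace norm to $K^{n-1}\big(nR+\partial_r(rR)\big)$. So $\Tr K_\epsilon^s$ is Lipschitz in $\epsilon$, and dominated convergence followed by an integration by parts in $r$ gives
\begin{equation}\label{trvar}
\partial_\epsilon\Tr K_\epsilon^s=s\Tr(\dot K_\epsilon K_\epsilon^{s-1})=-s\Tr(\dot Y_\epsilon K_\epsilon^{s+1}).
\end{equation}
For large $\Re s$, the operator $K_\epsilon^{s+1}=K_\epsilon^lK_\epsilon^{s+1-2l}K_\epsilon^l$ maps $H^{-l}$ to $H^l$ with $l$ large. It therefore has a $C^2$ kernel, and the last trace is an integral over the diagonal.

It suffices to evaluate this integral at $\epsilon=0$, since conjugation by $j_\epsilon$ reduces the general case to that one. The expression $\int\psi P_\epsilon\varphi\,dv_g$ is the polarized classical action of $g_\epsilon$, evaluated on $j_\epsilon^{-1}\varphi$ and $j_\epsilon^{-1}\psi$. Moreover $\partial_\epsilon j_\epsilon|_{\epsilon=0}=-\frac14g_{ab}\dot g^{ab}$. Hence
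\[
\int_M[\dot Y_xF]\,dv_g=\int_M\Big(\cT_{ab}[F]+\tfrac14g_{ab}[P_xF+P_yF]\Big)\dot g^{ab}\,dv_g
\]
for $F=\varphi\otimes\psi$, and by density for every $C^2$ kernel $F$. Take $F=K^{s+1}$ and use (\ref{rec}). Then (\ref{trvar}) becomes (\ref{var}), and integration gives
\begin{equation}\label{integrated}
\zeta_\epsilon(s)-\zeta_0(s)=-\frac{c_g}2\int_0^\epsilon d\epsilon'\int_MZ_{ab}(s,x)_{\epsilon'}\;\partial_{\epsilon'}g^{ab}_{\epsilon'}\;dv_{g_{\epsilon'}} .
\end{equation}
By analyticity this holds for all large $\Re s$, including integer values. Since the integrand is continuous in $\epsilon'$, T4(b) follows.

By Step 2, the right-hand side of (\ref{integrated}) is meromorphic on $\mathbb C$ and regular at $s=0$, and it may be differentiated there under the integral sign. This gives (\ref{varZ}).

Finally, for sources supported near $M_0$, the equation $v+Y_\epsilon Gv=f$ which defines $G_\epsilon$ does not contain $\chi$. By T3, the integrand of (\ref{varZ}) is therefore independent of $\chi$, and so is $\ln(Z_\epsilon/Z_0)$. $\Box$

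\end{document}
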